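# Minimax Neyman Allocation with Small Pilots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plugging pilot variances into Neyman's formula can be arbitrarily worse than balanced randomization. We ask how best to use a pilot of fixed size $m$ when outcomes are known only to have kurtosis at most $\kappa$. The criterion is worst-case variance relative to the infeasible Neyman Allocation. Among rules that are based on the sample variances or are monotone in the sample spreads, we find an exactly minimax rule and its value, in closed form, for every $m\le 8\kappa$. We do the same for every $m$ when the rule may never more than double the variance of balanced randomization. We then allow arbitrary rules. Balance remains exactly minimax until $m$ reaches order $\sqrt\kappa$. From there to $m=\kappa$, the best possible gain is $\exp(-\Theta(\kappa/m))$. Our closed-form rule is within 5% of the unrestricted optimum for $m\le8\kappa$, and it attains the optimal excess variance $(\kappa-1)/(4m)$ asymptotically as $m/\kappa\to\infty$.

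*JEL Classification:* C21, C44, C90

*Keywords:* Experiment design, pilot studies, minimax regret, heavy tails

## 1 Introduction

The Neyman Allocation (Neyman, 1934) samples each arm of an experiment in proportion to the standard deviation of its outcome. The feasible Neyman Allocation (FNA) estimates these standard deviations from a pilot. Cai and Rafi (2024) show that, with a small pilot, the FNA loses to balanced randomization when the arms have similar variances or heavy tails. They also show that this loss has no upper bound. They compare three repairs by simulation, which leaves two questions. What is the best way to use a small pilot? And how large must a pilot be before any use of it can be relied on?

We answer these questions in a minimax sense, assuming only that the outcomes have kurtosis at most $\kappa$. We divide a rule's variance by that of the infeasible Neyman Allocation and take the worst case. Balanced randomization scores 2.

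Our first result is an exact finite-sample solution. It covers every rule based on the two sample variances and every rule that is monotone in the spread of the two samples. The solution depends on one number, the largest probability $r$ that all pilot observations in an arm coincide. If $r\ge1/2$, balance is minimax. If $r<1/2$ and $m\le8\kappa$, the minimax ratio is
$$1+2\sqrt{r(1-r)}.$$
It is attained by adding a fraction $r/(1-r)$ of each arm's sample variance to the other's before applying Neyman's formula. We also find the exact trade-off between this ratio and the largest possible loss relative to balance.

Our second result removes all restrictions on the rule. The rules above need about $1.39\kappa$ pilot units to beat balance, whereas unrestricted rules need only order $\sqrt\kappa$. Their gain, however, is exponentially small in $\kappa/m$, and we prove that this cannot be avoided. The closed-form rule therefore gives up little.

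The study of estimated Neyman allocations goes back to Sukhatme (1935) and Evans (1951). Hahn, Hirano and Karlan (2011) and Tabord-Meehan (2023) analyze large pilots. The fixed-pilot framework is that of Cytrynbaum (2021) and Cai and Rafi (2024). Our ratio criterion comes from Zhao (2023), who shows that balance is minimax without a pilot and obtains rates for multi-stage designs under finite kurtosis.

The closest work is Yamin (2026). For bounded outcomes, that paper gives a confidence-set rule attaining the minimax regret rate up to constants, and it extends the rule to bounded kurtosis. It also notes that the exact minimax problem has no known finite-dimensional reduction. With a known outcome bound, it finds that two observations per arm already lower minimax regret. Our criterion is scale-free, and the threshold then grows with $\kappa$. To our knowledge, the exact solution, the $\sqrt\kappa$ threshold and the rate $\exp(-\Theta(\kappa/m))$ are new.

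Several of our tools are borrowed. Optimizing one criterion under a cap on another follows Hodges and Lehmann (1952). Our bounds on the sample variance use ideas of Bennett (1962) and Hoeffding (1963). The $\sqrt\kappa$ rule adapts polynomial extrapolation from the unseen-species problem (Good and Toulmin, 1956; Orlitsky, Suresh and Wu, 2016; Wu and Yang, 2019), with a peaked polynomial as in Krasikov and Roditty (1997). The converse uses Markov's polynomial inequality in the manner of Nisan and Szegedy (1994).

Section 2 sets up the problem, and Section 3 gives a motivating example. Section 4 states the results, Section 5 evaluates them numerically, and Section 6 concludes. Proofs are in the appendix.

## 2 Framework

The potential outcomes $(Y(1),Y(0))$ have law $F$ and standard deviations $\sigma_1,\sigma_0\in(0,\infty)$. Fix $\kappa\ge3$. Let $\mathcal F(\kappa)$ be the set of laws such that
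$$\mathbb E\,(Y(a)-\mathbb EY(a))^4\le\kappa\,\sigma_a^4,\qquad a\in\{0,1\}.$$

**Assumption 2.1.** The pilot has $m=2k\ge4$ units. It consists of two independent samples, with $k$ i.i.d. draws of $Y(1)$ and $k$ i.i.d. draws of $Y(0)$. The main wave is independent of the pilot.

Write $s_1^2,s_0^2$ for the unbiased sample variances. A *rule* is a Borel function $p$ of the pilot with values in $(0,1)$. A share $p$ of the main wave is treated, by complete randomization. As the main wave grows, the difference in means has asymptotic variance
$$V(p,F)=\mathbb E\left[\frac{\sigma_1^2}{p}+\frac{\sigma_0^2}{1-p}\right].$$
By convexity, randomizing $p$ does not help. The infeasible Neyman Allocation has variance $(\sigma_1+\sigma_0)^2$, and balance has variance $2(\sigma_1^2+\sigma_0^2)$.

**Definition 2.1.** The *worst-case ratio* and the *worst-case loss* of a rule are
$$R(p)=\sup_{F\in\mathcal F(\kappa)}\frac{V(p,F)}{(\sigma_1+\sigma_0)^2},\qquad L(p)=\sup_{F}\frac{V(p,F)}{2(\sigma_1^2+\sigma_0^2)}.$$
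The second supremum is over all laws with finite positive variances. Let $R^*$ be the infimum of $R(p)$ over all rules.

The quantity $L$ is the worst case of Cai and Rafi's ratio criterion. It protects a researcher whose kurtosis bound is wrong. Balance has $R=2$ and $L=1$.

For $y,y'\in\mathbb R^k$, write $y\preceq y'$ if $|y_i-y_j|\le|y_i'-y_j'|$ for all $i,j$.

**Definition 2.2.** A rule is *standard* if at least one of the following holds.

1. It is a function of $(s_1,s_0)$.
2. On samples without ties, $p(y_1,y_0)\le p(y_1',y_0')$ whenever $y_1\preceq y_1'$ and $y_0'\preceq y_0$.

The first class is the main class studied by Yamin (2026). It contains the FNA and its trimmed, additive and exponential regularizations. The second also allows rules based on ranges or on medians of pairwise gaps.

## 3 Toy Example

Let $Y(0)$ be standard normal. Let $Y(1)$ be a huge multiple of a Bernoulli$(t)$ variable, plus tiny noise. This is a variant of the example with which Cai and Rafi show that the FNA has unbounded loss.

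The Bernoulli kurtosis is $1/(t(1-t))-3$, so the smallest admissible $t$ is
$$q=\frac12\left(1-\sqrt{\frac{\kappa-1}{\kappa+3}}\right).$$
At $t=q$, the $k$ Bernoulli draws all coincide with probability
$$r=(1-q)^k+q^k .$$
The treated arm then looks far quieter than the control arm, although it is far noisier.

Suppose the researcher gives a share $1/(1+\nu)$ to whichever arm looks noisier. The variance ratio is then close to $1+(1-r)\nu+r/\nu$. This is smallest at $\nu=\sqrt{r/(1-r)}$, and a tilt with $\nu<1$ can help only if $r<1/2$.

The example is only motivation. The main work is to find a rule for which no other law is worse, at any ratio $\sigma_1/\sigma_0$.

## 4 Theoretical Results

### 4.1 The Minimax Standard Rule

For $\nu\in(0,1]$, define
$$p_\nu=\frac{\sqrt{s_1^2+\nu^2s_0^2}}{\sqrt{s_1^2+\nu^2s_0^2}+\sqrt{s_0^2+\nu^2s_1^2}},$$
with $p_\nu=1/2$ if $s_1=s_0=0$. This resembles Cai and Rafi's additive regularization, but it mixes variances rather than standard deviations. Let $\bar r=\min(r,1/2)$ and $\nu_*=\sqrt{\bar r/(1-\bar r)}$, and write $p_*=p_{\nu_*}$.

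**Theorem 4.1.** *Let $\ell\in[1,\infty]$, and suppose that $m\le8\kappa$ or $\ell\le2$. Put*
$$\nu=\max\left\{\nu_*,\ \frac1{2\ell-1}\right\}.$$
*Then $L(p_\nu)\le\ell$, and*
$$R(p_\nu)=\min\{R(p):p\text{ standard},\ L(p)\le\ell\}=1+(1-\bar r)\nu+\frac{\bar r}{\nu}.$$

Taking $\ell=\infty$, $\ell=2$ and $\ell\le 2$, respectively, gives the following.

**Corollary 4.2.**

1. *If $m\le8\kappa$, then $p_*$ is minimax among standard rules, and $R(p_*)=1+2\sqrt{\bar r(1-\bar r)}$.*
2. *For every $m$, some standard rule has $R(p)<2$ if and only if $r<1/2$.*
3. *If $\ell\le2$ and $\nu=1/(2\ell-1)$, then $p_\nu$ solves the problem of Theorem 4.1 simultaneously for every $\kappa$ with $r\le\nu^2/(1+\nu^2)$.*

For large $\kappa$, the threshold in part 2 is $m\sim(2\log2)\kappa$. Part 3 lets the researcher choose a tolerable loss instead of a kurtosis bound. The cap $\ell\le2$ is mild, since no rule can do better than halve the variance of balance.

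**Remark 4.1.** Balance has ratio $1+(\sigma_1-\sigma_0)^2/(\sigma_1+\sigma_0)^2$. So $p_\nu$ beats balance under every law in $\mathcal F(\kappa)$ for which the last fraction exceeds $R(p_\nu)-1$.

**Remark 4.2.** Exponential regularization, which Cai and Rafi's simulations favor, has $R=\infty$ for every $m$ and every positive exponent. It is a monotone rule with unbounded assignment odds, so this follows from (A.6) below.

### 4.2 When Can Any Rule Beat Balance?

**Theorem 4.3.** *There are absolute constants $c,C>0$ such that the following hold for all $\kappa\ge3$ and all even $m\ge4$.*

*(a) If $m\le c\sqrt\kappa$, then $R^*=2$.*

*(b) If $C\sqrt\kappa\le m\le\kappa$, then $e^{-C\kappa/m}\le2-R^*\le4e^{-c\kappa/m}$.*

*(c) If $m\le8\kappa$, then $R(p_*)\le1.05\,R^*$.*

*(d) If $m\ge\kappa$, then $c\kappa/m\le R^*-1\le R(p_*)-1\le C\kappa/m$. Along any sequence with $m/\kappa\to\infty$, both $R^*-1$ and $R(p_*)-1$ equal*
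$$(1+o(1))\,\frac{\kappa-1}{4m}.$$

Part (b) shows that non-standard rules can beat balance well below the threshold of Corollary 4.2. The rule we construct sorts the gaps within pairs of observations, after a random rescaling, and records which arm each gap came from. It extrapolates this pattern to gaps too rare to have been seen. The extrapolation is noisy, so it supports only a tiny tilt away from balance.

Part (d) shows that the formula in Corollary 4.2 must eventually fail, because its excess over 1 is exponentially small in $m/\kappa$. The rule $p_*$ nevertheless remains asymptotically minimax.

**Remark 4.3.** A sequentially assigned pilot with $m$ units can be simulated from $m$ draws per arm. The orders in (a), (b) and (d) therefore also hold for sequential pilots, with different constants.

## 5 Numerical Illustration

The table evaluates Corollary 4.2. Kurtosis 3 is that of the normal law, and 15 is that of $\chi^2_1$. The value 310 is approximately the largest kurtosis that Cai and Rafi report for the savings outcomes they reanalyze.

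| $\kappa$ | Smallest $m$ with $r<1/2$ | $m$ | $\nu_*$ | Largest share given to one arm | $R(p_*)$ |
|---|---|---|---|---|---|
| 3 | 8 | 20 | 0.32 | 0.76 | 1.58 |
| 15 | 24 | 20 | 1 | 0.50 | 2 |
| 15 | 24 | 50 | 0.53 | 0.65 | 1.83 |
| 15 | 24 | 100 | 0.22 | 0.82 | 1.43 |
| 310 | 432 | 300 | 1 | 0.50 | 2 |
| 310 | 432 | 1000 | 0.50 | 0.67 | 1.80 |

With tails like those of the savings data, a pilot of 300 units gives no standard rule a better guarantee than balance. With 1,000 units, the minimax rule never assigns more than about two thirds of the main wave to one arm.

## 6 Conclusion

The worst-case value of a pilot is governed by its size relative to the kurtosis. One closed-form rule is exactly minimax among standard rules for small pilots, and nearly minimax among all rules.

Three questions remain open. We determine the unrestricted value for $m\le8\kappa$ only to within 5%. Our constants in the $\sqrt\kappa$ threshold do not match. Finally, when $m>8\kappa$ and $\ell>2$ we have no exact finite-sample formula in general.

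## Appendix A: Proofs

Write $U=(1-p)/p$, so that
$$V(p,F)=\sigma_1^2(1+\mathbb EU)+\sigma_0^2(1+\mathbb EU^{-1}).$$
We use the notation
$$u=q(1-q)=\frac1{\kappa+3},\qquad\omega=\frac q{1-q},\qquad r_0=(1-q)^k,\qquad\Lambda=ku,\qquad x=k\omega,$$
$$\xi=\omega^2(1+x/3),\qquad\eta=e^\xi-1,\qquad\Theta=\tfrac{16}3qk^2 .$$
Since $\kappa\ge3$, we have $q<0.2114$, $\omega<0.268$ and $\omega^2<0.0718$. Also
$$q<1/\kappa,\qquad\kappa\omega=1-\omega+\omega^2,\qquad r=r_0(1+\omega^k),\qquad e^{-x}\le r_0\le e^{-0.88x}.$$
At $k=3$ we have $r=\kappa/(\kappa+3)$, so $r<1/2$ forces $k\ge4$.

### A.1 The Lower Tail of the Sample Variance

Let $k\ge4$. Let $X$ be the sample variance of $k$ i.i.d. copies of $Y$, where $\mathbb EY=0$, $\mathbb EY^2=1$ and $\mathbb EY^4\le\kappa$. Put $\Phi(\theta)=\mathbb Ee^{-\theta X}$.

**Lemma A.1.** *For $\theta>\Theta$, we have $\Phi(\theta)\le r+r_0\Theta/(\theta-\Theta)$. In particular, $\mathbb P(X=0)\le r$.*

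*Proof.* We have $\sqrt{\kappa-1}=\omega^{-1/2}-\omega^{1/2}$ and $2|y|\le\omega^{1/2}+\omega^{-1/2}y^2$. So the standard deviation of $(Y-y)^2$ is at most
$$\sqrt{\kappa-1}+2|y|\le\omega^{-1/2}(1+y^2),$$
while its mean is $1+y^2\ge1$. Cantelli's inequality gives, for all $y$ and all $d\ge0$,
$$\mathbb P(|Y-y|\le d)\le\frac{1-q}{1-q+q(1-d^2)_+^2}\le(1-q)e^{2qd^2}.\tag{A.1}$$
The last step uses $e^{-2qv}\le1-2qv+qv^2$ for $v\in[0,1]$.

Let $f(y)=\mathbb P(|Y-y|\le d)$, with maximum $P$ attained at $y_0$. Let $W=\mathbb P(|Y-y_0|\le2d)$. If $|y-y_0|>2d$, then $f(y)\le\min(P,1-P)$. Conditioning on the first observation,
$$\mathbb P(\text{range}\le d)\le\mathbb Ef(Y)^{k-1}\le WP^{k-1}+(1-W)\min(P,1-P)^{k-1}.$$

The right side is nondecreasing in $W$. When $W\ge1/2$, it is also nondecreasing in $P$. Replace first $W$ and then $P$ by their bounds from (A.1), truncated at 1. Both bounds are at least $1-q$, so
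$$\mathbb P(\text{range}\le d)\le r_0e^{2q(k+3)d^2}+q^k .$$

The squared range is at most $2(k-1)X$, and $(k+3)(k-1)\le4k^2/3$. Hence $\mathbb P(X\le t)\le q^k+r_0e^{\Theta t}$. Integrate against $\theta e^{-\theta t}\,dt$. ∎

**Lemma A.2.** *There is a sum $N$ of independent Bernoulli variables, each with success probability at most $1/2$, such that*
$$\mathbb EN=\Lambda,\qquad\mathbb P(N=0)\le r_0e^\xi,\qquad\Phi(\theta)\le\mathbb Ee^{-\theta N/\Lambda}\quad(\theta\ge0).$$

*Proof.* The variable $X$ is the average of the sample variances $X_T$ of all triples $T$. These satisfy $\mathbb EX_T=1$ and $\mathbb EX_T^2\le1+\kappa/3=1/(3u)$. The function $z\mapsto(1-e^{-\lambda z})/z$ is convex and decreasing. Jensen's inequality under the size-biased law of $X_T$ therefore gives
$$\mathbb Ee^{-\lambda X_T}\le1-3u\left(1-e^{-\lambda/(3u)}\right).$$

Finner's (1992) inequality concerns nonnegative functions $f_T$ of subsets $T$ of independent variables. If each variable lies in exactly $D$ of the subsets, then $\mathbb E\prod f_T\le\prod(\mathbb Ef_T^D)^{1/D}$. Here $D=\binom{k-1}2$. With $v=1-e^{-\theta/\Lambda}$ and $k=3n+j$, $j\in\{0,1,2\}$, we obtain
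$$\Phi(\theta)\le\left(\mathbb Ee^{-3\theta X_T/k}\right)^{k/3}\le(1-3uv)^{k/3}\le(1-3uv)^n(1-juv).$$

Take $N=\mathrm{Bin}(n,3u)+\mathrm{Bernoulli}(ju)$. The bound on $\mathbb P(N=0)$ follows from $1-3u=(1-q)^3(1+\omega^3)$ and $1-ju\le(1-q)^j(1+\omega^2)$. ∎

Define
$$\psi_1(\theta)=\mathbb E[e^{-\theta N/\Lambda};N\ge1],\qquad\psi_2(\theta)=r_0\min\{\eta,(1+\eta)\Theta/\theta\}.$$
Use Lemma A.2 for $\theta\le(1+\eta)\Theta/\eta$ and Lemma A.1 for larger $\theta$. This gives
$$(\Phi-r)_+\le\psi_1+\psi_2.\tag{A.2}$$

**Lemma A.3.** *With all integrals over $(0,\infty)$,*
$$\int\psi_1\,d\theta\le2,\qquad\int\frac{\psi_1\,d\theta}{\sqrt{\pi\theta}}\le\frac54,\qquad K:=\int\frac{\psi_2\,d\theta}{\sqrt{\pi\theta}}\le\sqrt{7x^2(1+x/3)e^{-1.7x}}.$$
*In particular, $K\le3/2$ if $x\le2$, and $K\le5/4$ if $x\ge2$.*

*Proof.* Let $f_j=\mathbb P(N=j)$. Since $\mathbb Ey^N\le e^{-\Lambda(1-y)}$ on $[0,1]$,
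$$\mathbb E\frac\Lambda{N+1}=\Lambda\int_0^1\mathbb Ey^N\,dy\le1-e^{-\Lambda}\le1-f_0.$$
The first integral equals $\mathbb E[\Lambda/N;N\ge1]$, which is therefore at most 2.

The second integral equals $\mathbb E[\sqrt{\Lambda/N};N\ge1]$. By the AM–GM inequality, it is at most
$$\tfrac12\,\mathbb E\left[\frac\Lambda{N+1}+1+\frac1N;\ N\ge1\right]\le\tfrac54(1-f_0)+\tfrac14(f_1-2\Lambda f_0).$$
Here $f_1\le2\Lambda f_0$, because the success probabilities are at most $1/2$.

For the third integral, use
$$\int_0^\infty\frac{\min(a,b/\theta)}{\sqrt{\pi\theta}}\,d\theta=4\sqrt{ab/\pi}.\tag{A.3}$$
Since $\eta(1+\eta)\le\xi e^{2\xi}$ and $e^{2\xi}\le1.155e^{0.048x}$,
$$K^2\le\frac{256q}{3\pi}\,x^2(1+x/3)\,r_0^2e^{2\xi}\le7x^2(1+x/3)e^{-1.7x}.$$
For $x\le2$, the right side is below $2.19$, because $x^2e^{-1.7x}\le0.1874$. For $x\ge2$, it is decreasing, and its value at 2 is below $1.56$. ∎

### A.2 Proof of Theorem 4.1: Upper Bound

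Under $p_\nu$ we have $\nu\le U\le1/\nu$. Hence $L(p_\nu)\le(1+1/\nu)/2\le\ell$. If $\nu=1$, the rule is balance and $R=2$. So assume $\nu<1$, which implies $r<1/2$. Put $\gamma=(1-r)\nu+r/\nu$.

*Step 1: A Laplace representation.* When $s_0>0$, we have $U=g(s_1^2/s_0^2)$, where $g(z)=\sqrt{(1+\nu^2z)/(z+\nu^2)}$. The arcsine integral
$$\frac1\pi\int_a^b\sqrt{\frac{b-t}{t-a}}\,\frac{dt}{z+t}=\sqrt{\frac{z+b}{z+a}}-1$$
gives
$$g(z)=\nu+\int_0^\infty e^{-\theta z}w(\theta)\,d\theta,\qquad w(\theta)=\frac1\pi\int_{\nu^2}^{\nu^{-2}}e^{-\theta t}\sqrt{\frac{1-\nu^2t}{t-\nu^2}}\,dt.$$
From these formulas,
$$\int w=\frac1\nu-\nu,\qquad w(\theta)\le\frac1{\sqrt{\pi\theta}},\qquad w(\theta)\le w(0)\le\frac1{2\nu}.$$

Condition on $s_0$, and put $\rho=s_0/\sigma_1$. Let $\Phi_1$ be the Laplace transform of $s_1^2/\sigma_1^2$. Then
$$\mathbb E[U\mid s_0]\le\gamma+\int_0^\infty(\Phi_1(\theta)-r)_+\,\rho^2w(\rho^2\theta)\,d\theta.\tag{A.4}$$
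This also holds when $s_0=0$, since $\mathbb P(s_1=0)\le r$.

Put $\epsilon=r_0\eta(\nu^{-2}-1)$ and $z=\rho/\nu$. By (A.2) and Lemma A.3, the integral in (A.4) is at most
$$\rho\left[\min(5/4,\,z)+\min(K,\,\epsilon/z)\right]\le\rho H,\qquad H:=\max(5/4,K)+\epsilon.$$
The last inequality is immediate for $z\ge1$ and for $z\le\epsilon$. In between, $z+\epsilon/z\le1+\epsilon$.

Now use $\mathbb Es_0\le\sigma_0$, and argue symmetrically for $U^{-1}$. This gives
$$V(p_\nu,F)\le(1+\gamma)(\sigma_1^2+\sigma_0^2)+2H\sigma_1\sigma_0.\tag{A.5}$$
So $R(p_\nu)\le1+\gamma$ whenever $H\le1+\gamma$.

*Step 2: Verifying $H\le1+\gamma$.* Since $\nu\ge\nu_*$ and $r_0\le r<1/2$, we have $\epsilon\le\eta$ and $\gamma\ge2\sqrt{r_0(1-r_0)}$.

*Case $x\le2$.* Here $\eta\le0.13$, so $H\le1.63$. Also $r_0\ge e^{-2}$, so $\gamma\ge0.68$.

*Case $x>2$ and $m\le8\kappa$.* Here $H\le5/4+\eta$ and $x\le4(1-\omega+\omega^2)\le4$. Thus $\xi\le7\omega^2/3$ and $\eta\le2.55\omega^2$. Moreover,
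$$-\log r_0\le4(1-\omega+\omega^2)(1-\omega/2+\omega^2/3)\le4(1-0.73\omega)(1-0.41\omega)\le4(1-\omega).$$
Since $e^{-4+4\omega}<0.054$, it follows that $\gamma\ge0.26e^{2\omega}\ge0.26(1+2\omega+2\omega^2)$. Therefore
$$1+\gamma-H\ge0.01+0.52\omega-2.03\omega^2 .$$
This concave function is positive at $\omega=0$ and at $\omega=0.268$.

*Case $m>8\kappa$ and $\ell\le2$.* Here $x>3$ and $\nu\ge1/3$. So
$$H=\tfrac54+\epsilon,\qquad1+\gamma\ge\tfrac43+r_0(1/\nu-\nu),\qquad\epsilon\le3\eta\,r_0(1/\nu-\nu).$$
If $\eta\le1/3$, we are done. Otherwise $\xi>\log(4/3)$, which forces $x>9$. Then
$$\epsilon\le8r_0e^\xi\le8e^{0.072-0.856x}<1/12.\qquad∎$$

### A.3 Proof of Theorem 4.1: Lower Bound

For $t\in(0,1/2]$, put $r_t=t^k+(1-t)^k$. Consider the laws
$$Y(1)=e^b\left(e^DB+e^{-D}Z\right),\qquad Y(0)=e^bZ',$$
where $B\sim\mathrm{Bernoulli}(t)$ and $Z,Z'\sim N(0,1)$ are independent. For $t\ge q$ these lie in $\mathcal F(\kappa)$, because the excess kurtosis of $Y(1)$ is that of $B$ times a factor in $[0,1]$. As $D\to\infty$, we have $\sigma_0/\sigma_1\to0$ uniformly in $b$.

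We claim that each standard rule has numbers $u_+,u_-\in[0,\infty]$, not depending on $t$, such that
$$\limsup_{D\to\infty}\ \sup_b\ \mathbb EU\ge(1-r_t)u_++r_tu_-,\qquad\limsup_{D\to\infty}\ \sup_b\ \mathbb EU^{-1}\ge\frac{1-r_t}{u_-}+\frac{r_t}{u_+}.\tag{A.6}$$
In the second inequality, the two arms' laws are exchanged.

*Monotone rules.* Let $u_+$ and $u_-$ be the infimum and supremum of $U$ over samples without ties. Take $b=D/2$. With probability $r_t$, the pilot's values of $B$ all coincide. On that event, all treated gaps tend to zero and all control gaps tend to infinity. Monotonicity then gives $\liminf U\ge u_-$ almost surely. Off the event, $U\ge u_+$. Fatou's lemma gives the first inequality, and the second is symmetric.

*Variance-based rules.* Use the coordinates $\left(\frac12\log(s_1s_0),\ \log(s_1/s_0)\right)$. Let $Q_\pm$ be uniform on $[0,T^2]\times\pm[T,2T]$. Draw $b$ uniformly from $[0,T^2]$ and, independently, $D$ uniformly from $[T,2T]$.

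Fix the pilot's values of $B,Z,Z'$. If the values of $B$ coincide, the second coordinate is $-D$ plus a constant. Otherwise it is $D$ plus a bounded function of $D$ whose derivative tends to zero. Given $D$, the first coordinate is $b$ plus a shift of size $O(T)$. By dominated convergence, as $T\to\infty$ the law of the coordinates is within $o(1)$ of $(1-r_t)Q_++r_tQ_-$ in total variation. Exchanging the arms exchanges $Q_+$ and $Q_-$.

Pass to a sequence of values of $T$ along which the laws of $U$ under $Q_\pm$ converge weakly on $[0,\infty]$, to $\mu_\pm$ say. Set
$$u_-=\int y\,d\mu_-(y),\qquad1/u_+=\int y^{-1}\,d\mu_+(y).$$
Lower semicontinuity and Jensen's inequality give (A.6).

*Conclusion.* For every $t$, both right sides in (A.6) are at most $2L(p)-1$. For $t\ge q$, they are also at most $R(p)-1$. We may assume $R(p)<\infty$, so that $0<u_\pm<\infty$.

Letting $t\to0$ gives $u_-\le2\ell-1$ and $1/u_+\le2\ell-1$. Hence $\nu':=\sqrt{u_+/u_-}\ge1/(2\ell-1)$.

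Now choose $t\in[q,1/2]$ with $r_t=\bar r$. This is possible because $r_{1/2}\le1/2$. Multiplying the two bounds gives
$$(R(p)-1)^2\ge\left((1-\bar r)\nu'+\bar r/\nu'\right)^2 .$$
Over $\nu'\ge1/(2\ell-1)$, the right side is smallest at $\nu'=\nu$. ∎

### A.4 Proof of Theorem 4.3(a) and the Upper Bound in (b)

Assume $q\le1/8$. Otherwise $\kappa<8$, and both claims are trivial for small $c$. Suppose $R(p)<R'<2$. Put $\delta=2/R'-1$ and $h=2p-1$.

*Step 1: Adding atoms.* Let $\mu=(\mu_1,\mu_0)$ be a pair of finitely supported nonnegative measures with common mass $|\mu|\le1$. Let $G(\mu)$ be the mean of $h$ when arm $a$ has law $\mu_a$ plus an atom of mass $1-|\mu|$ at zero.

Let $\mathbf e$ be a pair of unit atoms, at $y_1$ and $y_0$. Then $G(t\mu)$ and $G(\mu+z\mathbf e)$ are polynomials of degree at most $m$ in $t$ and $z$. For complex $z$,
$$|G(\mu+z\mathbf e)|\le(1+2|z|)^m .$$

Suppose $|\mu|\le1/2$ and $z=2q$. Take $y_0$ large and $y_1$ much larger. Both kurtoses approach $1/(2q(1-2q))-3<\kappa$, and $\sigma_0/\sigma_1\to0$. So eventually $\mathbb E[1/p]\le R'$, and Jensen's inequality gives $G(\mu+2q\mathbf e)\ge\delta$. Exchanging the roles of $y_1$ and $y_0$ gives a value at most $-\delta$.

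*Step 2: A nearly extremal pair.* Put
$$D=\min\{8m,\ 4\log(2/\delta)\},\qquad M=\sup_{|\mu|\le1}|G(\mu)|e^{-D|\mu|}.$$
Step 1 with $\mu=0$ gives $M\ge\delta e^{-D/4}$. We claim that $|G(\mu)|e^{-D|\mu|}\le M/2$ whenever $|\mu|>1/2$.

If $D=4\log(2/\delta)$, this holds because $|G|\le1$ and $M\ge2e^{-D/2}$.

If $D=8m$, note that $|G(t\mu)|\le Me^{D|\mu|/4}$ for $t\in[0,1/4]$. By the extremal property of Chebyshev polynomials, a polynomial of degree $m$ bounded by 1 on $[0,1/4]$ is bounded by $14^m$ at 1. Hence
$$|G(\mu)|e^{-D|\mu|}\le14^me^{-3m}M\le M/2.$$

Choose $\mu$ with $|G(\mu)|e^{-D|\mu|}>M/2$, so that $|\mu|\le1/2$. By Step 1, we can choose $\mathbf e$ so that $\varphi(z)=G(\mu+z\mathbf e)/G(\mu)$ satisfies
$$\varphi(0)=1,\qquad\varphi(2q)<0,\qquad|\varphi(z)|\le2e^{Dz}\quad(0\le z\le1/2).$$

*Step 3: The sign cannot change too quickly.* Markov's inequality states that a polynomial $P$ of degree $n$ satisfies $|P'|\le2n^2\max|P|/a$ on an interval of length $a$. We use it to show that
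$$qmD\ge1/2808.\tag{A.7}$$

If $D=8m$, apply it to $\varphi(z)(1-z)^D$. This polynomial has degree at most $9m$ and is bounded by 2 on $[0,1/2]$. We get $1\le1296\,qm^2$, which implies (A.7).

Otherwise, $2<D<8m$ and $|G(\mu)|\ge e^{-D/2}$. The entire function $f(z)=\varphi(z)e^{-Dz}$ therefore satisfies $|f(z)|\le e^{D/2+10m|z|}$. Put $a=D/(30m)<1/2$. If $2q>a$, then (A.7) is immediate.

Suppose $2q\le a$. Let $P$ be the Taylor polynomial of $f$ of degree $n=\lceil2D\rceil+1\le3D$. Cauchy's estimate on $|z|=3a$ gives
$$|f-P|\le\tfrac12e^{3D/2}3^{-n}\le\tfrac16\quad\text{on }[0,a].$$
So $P(0)=1$, $P(2q)\le1/6$ and $|P|\le13/6$ on $[0,a]$. Markov's inequality gives $5/6\le78qD^2/a$, which is (A.7).

*Step 4: Conclusion.* Since $q<1/\kappa$, (A.7) gives $D\ge\kappa/(2808m)$. The bound $D\le8m$ then forces $m^2\ge\kappa/22464$, which proves (a). The bound $D\le4\log(2/\delta)$ gives
$$2-R'=R'\delta\le4e^{-\kappa/(11232m)}.$$
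Let $R'$ decrease to $R(p)$ and take the infimum over $p$. ∎

### A.5 Proof of the Lower Bound in Theorem 4.3(b)

*Step 1: Marked arrival times.* Form $n=\lfloor k/2\rfloor$ disjoint pairs in each arm. For each $i\le n$, choose an arm by a fair coin, and let $(Y,Y')$ be its $i$th pair. Put
$$\Delta_i=(Y-Y')^2/2,\qquad T_i=E_i/\Delta_i,$$
where the $E_i$ are independent standard exponentials. Give $T_i$ the mark $+1$ for treatment and $-1$ for control. If $T_i=\infty$, give it the mark $0$.

In arm $a$, we have $\mathbb E\Delta=\sigma_a^2$ and $\mathbb E\Delta^2\le(\kappa+3)\sigma_a^4/2\le\kappa\sigma_a^4$. On $(0,\infty)$, the time $T$ has density $f_a(\theta)=\mathbb E[\Delta e^{-\theta\Delta}]$, and
$$\sigma_a^2(1-\theta\kappa\sigma_a^2)\le f_a(\theta)\le\sigma_a^2 .$$

Let $\chi(t)\in[-1,1]$ be the conditional mean of the mark at quantile $t$ of the pooled law of $T$. Suppose $\sigma_1^2\ge6\sigma_0^2$. For $\theta\le1/(2\kappa\sigma_1^2)$, we have $f_1(\theta)\ge\sigma_1^2/2\ge3f_0(\theta)$. These times have pooled probability at least $1/(8\kappa)$. Hence
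$$\chi(t)\ge1/2\qquad\text{for }0<t\le1/(8\kappa).\tag{A.8}$$

Put $J=\lfloor n/2\rfloor$. Let $S_j$ be the mark of the $(j+1)$th smallest among the first $j+J+1$ times. The beta law of uniform order statistics gives
$$\beta_j\,\mathbb ES_j=\int_0^1\chi(t)\,t^j(1-t)^J\,dt,\qquad\beta_j=\frac{j!\,J!}{(j+J+1)!}\le\frac{j!}{J^{j+1}}.$$

*Step 2: A peaked polynomial.* Let $d$ be the least odd integer with $d^2\ge160\kappa$. Then $d^2\le200\kappa$. With $t=\sin^2\phi$, we have
$$\frac{\sin d\phi}{d\sin\phi}=\sum_{j=0}^{(d-1)/2}(-1)^jb_jt^j,\qquad b_0=1,\qquad\frac{b_{j+1}}{b_j}=\frac{d^2-(2j+1)^2}{(2j+2)(2j+3)}.$$
Let $Q(t)=\sum_ja_jt^j$ be the fourth power of this polynomial. It has degree $2d-2$ and three further properties.

- On $(0,1]$, we have $0\le Q(t)\le(d^2t)^{-2}$.
- On $[0,d^{-2}]$, we have $Q\ge(5/6)^4$, by the alternating series bound.
- Its coefficients satisfy $|a_j|\le(16d^2)^j/(2j)!$. Indeed, they are dominated by those of $\cosh^4(d\sqrt t)$, and hence by those of $\cosh(4d\sqrt t)$.

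For $C$ large, the condition $C\sqrt\kappa\le m\le\kappa$ ensures $n\ge4d$ and $m/16\le J\le d^2/2$. So $h_0=\sum_ja_j\beta_jS_j$ is well defined. Put $y=d^2/J\ge2$. Since $(2j)!\ge2^j(j!)^2$, we have $|h_0|\le e^{8y}/J$.

On $[0,d^{-2}]$ we have $(1-t)^J\ge1/2$. So, under (A.8),
$$\mathbb Eh_0=\int_0^1\chi(t)Q(t)(1-t)^J\,dt\ge\frac1{10d^2}-\frac{8\kappa}{d^4}\ge\frac1{20d^2}.$$

Let $h$ be the conditional expectation of $Je^{-8y}h_0$ given the pilot, so that $|h|\le1$. Whenever $\sigma_1^2\ge6\sigma_0^2$,
$$\mathbb Eh\ge\frac{e^{-8y}}{20y}\ge e^{-10y}=:\delta .$$
By symmetry, $\mathbb Eh\le-\delta$ whenever $\sigma_0^2\ge6\sigma_1^2$.

*Step 3: The rule.* Take $p=(1+\epsilon h)/2$ with $\epsilon=\delta/7$. Since $1/(1+z)\le1-z+2z^2$ for $|z|\le1/2$,
$$V(p,F)\le2(\sigma_1^2+\sigma_0^2)(1+2\epsilon^2)-2\epsilon(\sigma_1^2-\sigma_0^2)\,\mathbb Eh.$$
If the larger variance is at least six times the smaller, this is at most $2(\sigma_1^2+\sigma_0^2)(1-3\delta^2/49)$. Otherwise, the bound $|p-1/2|\le1/14$ gives
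$$\frac{V(p,F)}{(\sigma_1+\sigma_0)^2}\le\frac76\cdot\frac{14}{(1+\sqrt6)^2}<\frac32 .$$
Thus $2-R^*\ge\delta^2/9$. Since $y\le3200\kappa/m$ and $\kappa/m\ge1$, the claim follows. ∎

### A.6 Proof of Theorem 4.3(c)

We first show that, for every $m$,
$$R^*\ge1+b,\qquad b:=\frac{2\sqrt{r_0}}{1+r_0}.\tag{A.9}$$

Fix $t\in(q,1/2)$ and $\epsilon>0$, and put $a=(1-t)^k$. Start from two normal arms. At step $j=1,2,\dots$, modify the treated arm if $j$ is odd and the control arm if $j$ is even. The modification mixes the arm's law with a distant atom of weight $t$. Place the atom so far out that the arm has kurtosis at most $\kappa$ and a standard deviation at least $1/\epsilon$ times that of the other arm.

The pilot laws satisfy $P_j=aP_{j-1}+(1-a)A_j$ for some probability measures $A_j$. Hence
$$P_j\ge(1-a)\sum_{i=1}^ja^{j-i}A_i.$$
Put $U_j=U$ for odd $j$ and $U_j=U^{-1}$ for even $j$. Then $(1+\epsilon)^2R(p)\ge1+\int U_j\,dP_j$.

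Sum over $j\le n$. For each $i$, pair the terms $j=i+2l$ and $j=i+2l+1$, and use $U_i+a/U_i\ge2\sqrt a$. Dividing by $n$ and letting $n\to\infty$ gives
$$(1+\epsilon)^2R(p)\ge1+\frac{2\sqrt a\,(1-a)}{1-a^2}.$$
Letting $\epsilon\to0$ and $t\to q$ proves (A.9).

If $r_0\ge0.49$, then $b>0.93$, and $R(p_*)\le2\le1.05(1+b)$. If $r_0<0.49$, then $k\ge4$, and so $r\le1.0052\,r_0<1/2$. Since $(1+r_0)\sqrt{1-r_0}\le1.089$, Corollary 4.2 gives
$$R(p_*)=1+2\sqrt{r(1-r)}\le1+1.1b\le1.05(1+b).\qquad∎$$

### A.7 Proof of Theorem 4.3(d)

*Upper bound.* Note that $r\le2e^{-\Lambda}$. If $r\ge1/2$, then $m/\kappa$ is bounded and the claim is trivial. So assume $r<1/2$, and put $\gamma=2\sqrt{r(1-r)}$.

Let $X_a=s_a^2/\sigma_a^2$, with Laplace transform $\Phi_a$, and let $e_a=\mathbb E\sqrt{X_a}\le1$. We have
$$\operatorname{Var}X_a\le v:=\frac{\kappa-1}k+\frac2{k(k-1)}.$$

Fix $\tau\in(0,1/2]$. Lemma A.2 gives $\Phi_a(\theta)\le e^{-\theta+\theta^2/(2\Lambda)}$. By Chernoff's bound,
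$$\mathbb P(X_a\le1-\tau)\le\zeta:=e^{-\Lambda\tau^2/2}.$$
Also $\psi_1(\theta)\le1/\theta$, since $e^{-z}\le1/(ez)$ and $\mathbb E[\Lambda/N;N\ge1]\le2$. Combining these facts with (A.2),
$$(\Phi_a(\theta)-r)_+\le\mathbb E[e^{-\theta X_a};X_a>1-\tau]+\min(\zeta,1/\theta)+\psi_2(\theta).$$
By (A.3), it follows that
$$I_a:=\int_0^\infty\frac{(\Phi_a-r)_+}{\sqrt{\pi\theta}}\,d\theta\le\mathbb E[X_a^{-1/2};X_a>1-\tau]+3\sqrt\zeta+K .$$

For $z>0$, we have $z^{-1/2}+z^{1/2}-2\le(z-1)^2/(4z)$. Hence
$$I_a+e_a\le2+\beta,\qquad\beta:=\frac v{4(1-\tau)}+3\sqrt\zeta+K.$$
Since $2+\beta-e_1\ge1\ge e_0$, we get $I_1e_0\le1+\beta-e_1+e_0$. The symmetric bound holds for $I_0e_1$.

Now (A.4) and $w(\theta)\le1/\sqrt{\pi\theta}$ give
$$V(p_*,F)\le(1+\gamma)(\sigma_1^2+\sigma_0^2)+(I_1e_0+I_0e_1)\sigma_1\sigma_0\le(1+\gamma)(\sigma_1+\sigma_0)^2+2\beta\sigma_1\sigma_0 .$$
So $R(p_*)\le1+\gamma+\beta/2$.

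For fixed $\tau$, the terms $\gamma$, $\sqrt\zeta$ and $K$ are exponentially small in $\Lambda$, uniformly in $\kappa$. For $K$, this uses Lemma A.3 and $x\ge\Lambda$. Meanwhile $v\asymp1/\Lambda\asymp\kappa/m$. Taking $\tau=1/2$ gives the bound $C\kappa/m$. Letting $m/\kappa\to\infty$ and then $\tau\to0$ gives
$$R(p_*)-1\le(1+o(1))\frac v8=(1+o(1))\frac{\kappa-1}{4m}.$$

*Lower bound.* Let $Y(a)$ equal $\pm1$ with probability $t_a/2$ each, and zero otherwise. Take
$$t_1=e^{\tau/2+z}/\kappa,\qquad t_0=e^{\tau/2-z}/\kappa,\qquad|z|\le\tau/2 .$$
The kurtoses are $1/t_a\le\kappa$. The infeasible Neyman share is $p^\circ(z)=1/(1+e^{-z})$, and
$$\frac{V(p,F)}{(\sigma_1+\sigma_0)^2}-1=\mathbb E\frac{(p-p^\circ)^2}{p(1-p)}\ge4\,\mathbb E(p-p^\circ)^2.$$

The van Trees inequality (Gill and Levit, 1995) bounds the prior average of $\mathbb E(p-p^\circ)^2$ from below. The bound is the squared average of $dp^\circ/dz$, divided by the sum of the average Fisher information and the prior's information.

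Here $dp^\circ/dz\ge1/(4\cosh^2(\tau/4))$. The pilot's information is at most $me^\tau/(\kappa-e^\tau)$. The squared-cosine prior on $[-\tau/2,\tau/2]$ has information $4\pi^2/\tau^2$. Therefore
$$R^*-1\ge\frac1{4\cosh^4(\tau/4)}\left(\frac{me^\tau}{\kappa-e^\tau}+\frac{4\pi^2}{\tau^2}\right)^{-1}.$$
Taking $\tau=1/2$ gives the bound $c\kappa/m$ for $m\ge\kappa$. Letting $m/\kappa\to\infty$ and then $\tau\to0$ gives the constant $(\kappa-1)/(4m)$, uniformly in $\kappa\ge3$. ∎
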